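# Free-Order Online Selection Matches Greedy on Every $k$-System

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *free-order secretary problem*, an algorithm inspects elements of unknown weight in an order of its choice. It accepts or rejects each one immediately, subject to an independence constraint. Bérczi, Livanos, Soto and Verdugo obtained competitive ratio $\Omega(1/k^2)$ for $k$-growth systems. They asked whether this dependence on $k$ is optimal and whether larger classes can be handled.

We determine the optimal ratio, including its leading constant, for the whole class of *$k$-systems*. We give a polynomial-time algorithm that is $\Omega(1/k)$-competitive for every $k\ge1$ and $(1-o(1))/k$-competitive as $k\to\infty$, regardless of the size and rank of the system. Asymptotically, this matches the guarantee of the offline greedy algorithm. No algorithm beats $1/k$, even on $k$-growth systems. We also obtain ratio $(1/4-o(1))/k$ for all nonnegative submodular objectives. Both algorithms follow from one simulation theorem: free order allows us to collect almost all of the value that a greedy procedure finds in a random sample.

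## 1 Introduction

In the *secretary problem*, candidates are interviewed in random order, and each must be hired or dismissed on the spot. The best candidate can be hired with probability $1/e$ [Dyn63]. Motivated by online auctions, Babaioff, Immorlica and Kleinberg [BIK07] allowed any independent set of a given system to be selected. They showed that arbitrary independence systems admit no constant competitive ratio, and conjectured that matroids do. Singla [Sin26] recently proved this conjecture.

Offline, the usual measure of distance from a matroid is the parameter $k$ of a *$k$-system*: within any set, the sizes of two maximal independent subsets differ by a factor of at most $k$. These are exactly the systems on which greedy is always a $1/k$-approximation [Jen76, KH78]. They form the top of the hierarchy

$$k\text{-matroid intersection}\subseteq k\text{-matchoid}\subseteq k\text{-growth}\subseteq k\text{-extendible}\subseteq k\text{-system}.$$

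It is natural to ask how much of the greedy guarantee survives online. We study this in the *free-order* model of Jaillet, Soto and Zenklusen [JSZ13], where the algorithm chooses which element to inspect next. Bérczi, Livanos, Soto and Verdugo [BLSV25] introduced $k$-growth systems and proved a ratio of about $1/(16k^2)$ for them. They left open both the right dependence on $k$ and the two larger classes. The following example shows why the last class is especially delicate.

*Running example.* Take any independence system $\mathcal J$ of rank $r$, and add a set $D$ of $r$ new elements. Declare $S$ independent if $|S|\le r$ or $S\setminus D\in\mathcal J$. In a set of more than $r$ elements, every basis has size between $r$ and $2r$, so this is a $2$-system. Yet once $D$ has been selected, the remaining constraint is $\mathcal J$, which was arbitrary.

### 1.1 Overview of the Results and Techniques

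**The optimal ratio for $k$-systems.** Our main result (Theorem 2) is an algorithm with competitive ratio

$$\frac{1}{k+O\big(k^{2/3}\log^{1/3}(k+1)\big)}$$

on every $k$-system. It makes $O(n^2)$ independence queries on $n$ elements. Theorem 4 shows that $1/k$ cannot be beaten on $k$-growth systems. Hence the optimal ratio is $(1-o(1))/k$ for each of the top three classes of the hierarchy. The algorithm also covers edge arrivals in the bipartite model of [BLSV25], with arbitrary $k$-systems on both sides (Corollary 1).

**Simulating greedy.** The main tool is Theorem 1. We maintain the greedy solution of a random *virtual sample*, and gradually replace its elements by elements that can still be accepted. Every replacement preserves the distribution of the sample. We therefore never analyze the constraint left by the algorithm's own selections. The inspection order comes from further samples, called *guides*: an element is inspected when a guide is about to block it. A symmetry argument shows that this is rarely too late, and the $k$-system property shows that little value is inspected too early.

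**Submodular objectives.** The simulation also applies to greedy procedures driven by marginal values. This gives ratio $(1/4-o(1))/k$ for nonnegative, not necessarily monotone, submodular functions (Theorem 3).

### 1.2 Related Work

**Secretary problems.** The closest work is [BLSV25], which combines the algorithm of [JSZ13] with an extension of a lemma of Feldman, Svensson and Zenklusen [FSZ22]. For matroids in random order, the optimal ratio $1/e$ is now known [Hua26, ABH+26]; see [BDL+26] for linear matroids. For arbitrary independence systems, the guarantees deteriorate with the size of the ground set [Rub16, Zha26].

We borrow three ideas from this literature. Ordering elements by the span of a sample, and comparing exchangeable samples, comes from [JSZ13]; see also [AKW14]. Updating a virtual sample without changing its law comes from [Sin26]. Randomly shifted groups of weight classes appear in [FSZ15].

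**Greedy algorithms and $k$-systems.** Offline algorithms with polynomially many independence queries cannot beat $1/k$ [BV14, FHK17]. When the weights are independent with known distributions, ratios of order $1/k$ are known for $k$-systems in free order [Yan11] and for $k$-matchoids in fixed order [MNV26]. Our bound for greedy on a sample is a standard argument in the spirit of [Yan11, FHK17]. Our hard instance combines those of [BIK07] and [FHK17]. For submodular functions, we use decreasing thresholds [BV14] and adapt the sample-based linearization of [MTW16, FZ18].

### 1.3 Organization

Section 2 describes the model, and Section 3 proves the simulation theorem. Sections 4 and 5 apply it to additive and submodular objectives. Section 6 proves optimality, and Section 7 lists further questions.

## 2 The Free-Order Model

We write $X+e$ and $X-e$ for $X\cup\{e\}$ and $X\setminus\{e\}$, and $a(X)=\sum_{e\in X}a(e)$ for a function $a$ on elements. The random set $X(p)$ contains each element of $X$ independently with probability $p$.

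**Definition 1 ($k$-system).** An *independence system* $(E,\mathcal I)$ is a nonempty downward-closed family $\mathcal I$ of subsets of a finite set $E$. A *basis* of $X\subseteq E$ is a maximal independent subset of $X$. For real $k\ge1$, the system is a *$k$-system* if $|B|\le k|B'|$ whenever $B,B'$ are bases of the same set.

We delete all loops, so every singleton is independent.

The algorithm is given $E$, $k$ and an independence oracle. An adversary fixes weights $w:E\to\mathbb R_{\ge0}$ in advance. The algorithm repeatedly *calls* a new element, learns its weight, and irrevocably accepts or rejects it. The accepted set $\mathrm{ALG}$ must be independent. The algorithm is *$\beta$-competitive* if $\mathbb E[w(\mathrm{ALG})]\ge\beta\,w(\mathrm{OPT})$ for all $w$, where $\mathrm{OPT}$ is an optimal independent set. In the submodular version, $w$ is replaced by a submodular function $f:2^E\to\mathbb R_{\ge0}$, which may be evaluated only on sets of called elements.

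**Definition 2 (Span).** For $S\in\mathcal I$, let $\operatorname{span}(S)=S\cup\{e:S+e\notin\mathcal I\}$.

The span is monotone on independent sets. Since $S$ is a basis of its span, every independent subset of $\operatorname{span}(S)$ has at most $k|S|$ elements. Our analysis uses the $k$-system property only through the weighted form of this fact.

**Lemma 1 (Charging).** *Let $S,J\in\mathcal I$ carry nonnegative weights $a$ and $a'$, respectively. If every $e\in J$ lies in the span of $\{x\in S:a(x)\ge a'(e)\}$, then $a'(J)\le k\,a(S)$.*

*Proof.* For $\theta>0$, the independent set $\{e\in J:a'(e)\ge\theta\}$ lies in the span of $\{x\in S:a(x)\ge\theta\}$. It is therefore at most $k$ times as large. Integrate over $\theta$. ∎

## 3 Simulating Greedy in Free Order

### 3.1 Obstacles beyond Matroids

The algorithm of [JSZ13] goes through a sample in decreasing order of weight and calls each unseen element when the sample first spans it. Three difficulties arise for $k$-systems.

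First, the span of a greedy solution depends on the order in which it was built. A sorted sample may therefore say little about an online run that accepts a heavy element after lighter ones. We keep all accepted elements inside a sorted greedy solution.

Second, greedy may draw its value from many elements, each of which is rarely feasible. Such elements are usually spanned by an independent sample, and so are called before their weight is reached. We group weights into long blocks and allow an element to be accepted anywhere in the block for which it is called.

Third, one sample predicts the moment when another blocks an element only half of the time. We use several guides to make this loss negligible.

### 3.2 Schedules and Scans

Fix $\alpha>1$ and a linear order on $E$. A *step* is a pair $t=(c,e)\in\mathbb Z\times E$. Its *level* is $c$ and its *value* is $\alpha^{-c}$. Steps are ordered by increasing level, with ties broken by the order on $E$. Thus values never increase along the steps.

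If the elements of a set $Z$ are attached to steps, we write $v(e)$ for the value of the step of $e$. We write $Z_{<t}$ for the part of $Z$ attached to steps before $t$, and put $Z_{<\infty}=Z$.

**Definition 3 (Schedule).** A *schedule* on $E'\subseteq E$ consists of:

- an independent *reference set* $U\subseteq E\setminus E'$, whose elements are attached to steps;
- a partition of $E'$ into *rigid* and *flexible* elements;
- for each rigid $e$, at most one step $(c,e)$, at which $e$ is *due*;
- for each flexible $e$, a Boolean *test*, whose arguments are a level and a set of flexible elements.

The algorithm knows $U$ and its steps. On calling $e\in E'$, it learns the kind of $e$. It also learns the due step if $e$ is rigid, and can evaluate the test on sets of called elements if $e$ is flexible.

**Definition 4 (Scan).** The *scan* of $X\subseteq E'$ goes through the steps and builds an independent set $S=S(X)$, starting from $\emptyset$. Let $N$ denote the flexible part of $S$.

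- A flexible element $e$ is *due* at the first step $t=(c,e)$, if any, at which $e\in\operatorname{span}(U_{<t})$ and its test holds on $(c,N_{<t})$.
- An element $e$ that is due at $t$ is *eligible* if $S_{<t}+e\in\mathcal I$. It is added to $S$ at step $t$ if it is eligible and belongs to $X$.

No element is due below some level, so the scan is well defined. For additive weights, $U$ will be empty and all elements will be rigid. The scan is then ordinary greedy on rounded weights, and the reader may keep this case in mind.

**Observation 1.** *The scans of $X+e$ and $X-e$ agree until $e$ is due. In particular, the due step and eligibility of $e$ depend only on $X-e$.*

**Lemma 2 (Insertion).** *Let $t$ be a step or $\infty$. Suppose that $e$ is rigid, is due before $t$, and satisfies $S_{<t}(X-e)+e\in\mathcal I$. Then the scans of $X+e$ and $X-e$ have the same due steps before $t$, and*

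$$S_{<t}(X+e)=S_{<t}(X-e)+e.$$

*Proof.* The scans agree until $e$ is due, and $e$ is then eligible by downward closure. We continue by induction over the steps before $t$. Since $e$ is rigid, the two flexible parts agree, so the same elements become due. An element of $X-e$ rejected in the scan of $X-e$ is also rejected in the other scan, whose current set is larger. An element added in the scan of $X-e$ is also added in the other, because the resulting set is contained in $S_{<t}(X-e)+e$. ∎

### 3.3 The Simulation Algorithm

The algorithm has integer parameters $m,L\ge1$. It draws a uniform shift $s\in\{0,\dots,L-1\}$. For $b\in\mathbb Z$ and $1\le j\le L$, the level $s+bL+j$ is said to have *position* $j$ in *block* $b$. The subscripts $<b$ and $\le b$ restrict a set to the corresponding blocks.

For an independent set $Z$ attached to steps, an element $e\notin Z$, and $X\subseteq E'$, define

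$$\kappa(e,Z)=\min\{b:Z_{\le b}+e\notin\mathcal I\},\qquad \kappa_X(e)=\kappa\big(e,S(X-e)\big),$$

with $\min\emptyset=\infty$. If $e$ is due in block $b$ in the scan of $X$, then

$$\kappa_X(e)>b\ \Longrightarrow\ e\text{ is eligible}\ \Longrightarrow\ \kappa_X(e)\ge b.\tag{1}$$

Every element of $E'$ receives one of the $M=m+L+2$ labels

$$g_1,\dots,g_m,\ \star,\ 0,1,\dots,L.$$

The *guide* $G_i$ is the set labeled $g_i$. The *virtual sample* $T$ is the set currently labeled $\star$.

> **Algorithm 1: Free-Order Simulation**
>
> 1. Draw $s$, and label the elements of $E'$ independently and uniformly. Call and reject all elements of $G_1\cup\dots\cup G_m\cup T$.
> 2. For each $e\in E'$ outside the guides, compute its *phase*
> $$\rho(e)=\min\{\kappa(e,U),\kappa_{G_1}(e),\dots,\kappa_{G_m}(e)\}.$$
> 3. For each value $b$ of $\rho$, in increasing order, perform (A) and then (B).
>
> **(A) Earlier blocks.** Go through the elements $e$ with $\rho(e)=b$ and label $0$ or $\star$, in the order of $E$.
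> - Call $e$ if its label is $0$.
> - If $e$ is rigid, is due before block $b$, and $S_{<b}(T-e)+e\in\mathcal I$, exchange its label between $0$ and $\star$.
> - Accept $e$ if its label has just become $\star$.
>
> **(B) The current block** (skipped if $b=\infty$). For $j=1,\dots,L$, go through the elements $e$ with $\rho(e)=b$ and label $j$ or $\star$, in the order of $E$.
> - Call $e$ if its label is $j$.
> - If $e$ is due at $(s+bL+j,e)$ in the scan of $T$, exchange its label between $j$ and $\star$.
> - Accept $e$ if its label has just become $\star$ and it is eligible.

Computing $\rho(e)$ does not require calling $e$. Each element is called at most once and can be accepted only at that moment. All elements of $T$ have always been called, so the algorithm can evaluate the conditions above.

**Theorem 1 (Simulation).** *Consider a schedule on a subset $E'$ of a $k$-system, and let $V=\mathbb E[v(S(E'(1/M)))]$. The final virtual sample $T^*$ of Algorithm 1 is distributed as $E'(1/M)$, and $\mathrm{ALG}\subseteq S(T^*)$. With values taken from the scan of $T^*$, every integer $0\le h\le L$ satisfies*

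$$\mathbb E[v(\mathrm{ALG})]\ \ge\ \Big(1-\frac1{m+1}-\frac hL\Big)V-k\alpha^{-h}\big(mV+v(U)\big).$$

*Proof.* We first verify feasibility.

**Claim 1.** *Each label changes at most once. An accepted element remains in $S(T)$, with the same due step, until the end.*

*Proof.* Let the *frontier* be the beginning of block $b$ during (A), and the current step $(s+bL+j,e)$ during (B). It only moves forward. By Lemma 2, an exchange in (A) preserves all due steps before the frontier, and changes that part of $S(T)$ only by inserting or deleting $e$. By Observation 1, an exchange in (B) changes nothing before the frontier.

An element can be exchanged only in its own phase. A rigid element has at most one due step, so it meets at most one exchange condition. A flexible element exchanged at step $t$ of (B) remains due at $t$ for the rest of the phase. It is therefore not exchanged again.

Finally, an accepted element belongs to $S(T)$ when it is accepted, and its step precedes the frontier of every later exchange. ∎

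We next compute the expected value exactly. For $e\in S(T)$, let $b(e)$ be the block of its due step.

**Claim 2.** *The set $T^*$ is distributed as $E'(1/M)$. Moreover, with $T$ denoting the initial virtual sample,*

$$\mathbb E[v(\mathrm{ALG})]=\mathbb E\Big[\sum_{e\in S(T)}v(e)\,\mathbf 1\{b(e)\le\rho(e)\le\kappa_T(e)\}\Big].\tag{2}$$

*Proof.* Condition on $s$ and the guides. This fixes $\rho$, while the other labels are independent and uniform on $\{\star,0,\dots,L\}$.

The algorithm now applies a fixed sequence of operations: one in (A) for each $e$, and one in (B) for each pair $(j,e)$ with $\rho(e)<\infty$. Each operation transposes two possible labels of $e$, provided that a condition depending only on $T-e$ holds. It is thus an involution on the set of labelings. Consequently, the labeling is uniform before and after every operation. This proves the assertion about $T^*$.

An operation accepts $e$ exactly when $e$ has one specified label and $T-e$ satisfies a specified condition. The value obtained also depends only on $T-e$. By uniformity, we may compute its expectation in the initial labeling, with the specified label replaced by $\star$.

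For (A), the resulting event is that $e\in T$ is rigid and $b(e)<\rho(e)\le\kappa_T(e)$. By (1), such an element belongs to $S(T)$. Rigidity is automatic, since a flexible element of $S(T)$ has $\rho(e)\le\kappa(e,U)\le b(e)$.

For (B), summing over $j$ gives the event that $e\in S(T)$ and $b(e)=\rho(e)$. Here $\rho(e)\le\kappa_T(e)$ follows from (1). Adding the two contributions and removing the conditioning gives (2). ∎

From now on we work with the initial labeling. Call $e\in S(T)$ *late* if $\rho(e)>\kappa_T(e)$, and *early* if $\rho(e)<b(e)$. These are the elements omitted in (2).

**Claim 3.** *The late elements have expected total value at most $V/(m+1)$.*

*Proof.* A flexible element of $S(T)$ has $\rho(e)\le b(e)\le\kappa_T(e)$, so it is not late. Fix a rigid element $e$ that has a due step, and condition on $s$ and on $e\in T$. Its value and its block $b$ are fixed. The sets

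$$X_0=T-e,\quad X_1=G_1,\quad\dots,\quad X_m=G_m$$

are exchangeable.

Let $\mathcal E_i$ be the event that $e$ is eligible in the scan of $X_i$ and $\kappa_{X_i}(e)<\kappa_{X_\ell}(e)$ for all $\ell\ne i$. These $m+1$ events are disjoint and equally likely. Each implies that $e$ is eligible in the scan of $X_0$. Indeed, for $i\ne0$ we have $\kappa_{X_0}(e)>\kappa_{X_i}(e)\ge b$, and (1) applies.

If $e$ is late, then $\mathcal E_0$ occurs. Hence $\Pr[e\text{ is late}]\le\Pr[e\in S(T)]/(m+1)$. Multiply by $v(e)$ and sum. ∎

**Claim 4.** *The early elements have expected total value at most $\frac hLV+k\alpha^{-h}(mV+v(U))$.*

*Proof.* The scan of $T$ is independent of $s$. Its elements in the first $h$ positions of their blocks therefore have expected total value $hV/L$.

Consider any other early element $e$. It lies in $\operatorname{span}(Z_{<b(e)})$ for some

$$Z\in\{U,S(G_1),\dots,S(G_m)\},$$

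and we assign it to one such $Z$. Every element of $Z_{<b(e)}$ has value at least $\alpha^hv(e)$. The elements assigned to $Z$ form a subset of the independent set $S(T)$. By Lemma 1 with $a'=\alpha^hv$, their total value is at most $k\alpha^{-h}v(Z)$. The claim follows because $\mathbb E[v(S(G_i))]=V$ for every $i$. ∎

Claims 1–4 prove the theorem. ∎

## 4 Free-Order Secretary on $k$-Systems

We can now prove the main result.

**Theorem 2.** *For every $k\ge1$, there is a polynomial-time free-order algorithm for $k$-systems with competitive ratio at least*

$$\frac1{k+O\big(k^{2/3}\log^{1/3}(k+1)\big)}.$$

*The implicit constant is absolute, and the algorithm makes $O(|E|^2)$ independence queries.*

*Proof.* Take $E'=E$ and $U=\emptyset$, and make every element rigid. An element of positive weight is due at the smallest level $c$ with $\alpha^{-c}\le w(e)$. An element of weight zero is never due and has value zero. Thus $w(e)/\alpha\le v(e)\le w(e)$.

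Consider the scan of $T=E(1/M)$. By Observation 1, the eligibility of $e$ is independent of the event $e\in T$. The eligible elements therefore have expected total value $MV$. Every ineligible element of $\mathrm{OPT}$ with positive weight is spanned by elements of $S(T)$ of at least its own value. By Lemma 1, these elements have total value at most $k\,v(S(T))$. Hence

$$w(\mathrm{OPT})\le\alpha\,v(\mathrm{OPT})\le\alpha(k+M)V.\tag{3}$$

Set

$$\eta=\min\Big\{\frac14,\Big(\frac{\ln(k+1)}k\Big)^{1/3}\Big\},\quad \alpha=1+\eta,\quad m=\lceil1/\eta\rceil,\quad h=\lceil\log_\alpha(mk/\eta)\rceil,\quad L=\lceil h/\eta\rceil.$$

Each of $1/(m+1)$, $h/L$ and $mk\alpha^{-h}$ is at most $\eta$. Theorem 1 and (3) give

$$\mathbb E[w(\mathrm{ALG})]\ge(1-3\eta)V\ge\frac{1-3\eta}{(1+\eta)(k+M)}\,w(\mathrm{OPT}).$$

Since $M=O(\eta^{-2}\log(k+1))=O(\eta k)$, the ratio is $1/(k+O(\eta k))$, as claimed.

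The guide solutions have at most $|E|$ nonempty prefixes in total, so all phases can be computed with $O(|E|^2)$ queries. Afterwards, each element requires at most one greedy computation. ∎

**Combinations and the bipartite model.** Following [BLSV25], the *combination* of systems $(E_i,\mathcal I_i)$ has ground set $\bigcup_iE_i$, and $S$ is independent if $S\cap E_i\in\mathcal I_i$ for all $i$. In their bipartite model with edge arrivals, the elements are the edges of a bipartite graph. A matching is feasible if its endpoints on each side are independent in a system given on that side.

**Corollary 1.** *Theorem 2 applies to every combination of $k_i$-systems, with $k=\max_e\sum_{i:e\in E_i}k_i$. It also applies to the bipartite edge-arrival model with a $k_A$-system and a $k_B$-system on the two sides, with $k=k_A+k_B$.*

*Proof.* Let $B,B'$ be bases of the same set in the combination. Every element of $B$ lies in the span of $B'\cap E_i$ in some component $i$. Hence $|B|\le\sum_ik_i|B'\cap E_i|\le k|B'|$.

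For the bipartite model, consider the edge sets whose endpoints on the first side are distinct and independent. A basis of an edge set $X$ in this system maps bijectively to a basis of the endpoints of $X$ on that side. The system is therefore a $k_A$-system. The second side gives a $k_B$-system, and the feasible matchings form their combination. ∎

## 5 Submodular Objectives

Write $f(e\mid X)=f(X+e)-f(X)$. Inserting an element into an earlier block could change the marginal values of elements already accepted. To avoid this, we value rigid elements against a fixed reference set. Flexible elements are also valued against each other, but they are never inserted into an earlier block.

We use the following lemma.

**Lemma 3 (Buchbinder, Feldman, Naor and Schwartz [BFNS14]).** *Let $f$ be nonnegative and submodular, and let $X$ be a fixed set. If a random set $Z$ contains each element with probability at most $p$, not necessarily independently, then $\mathbb E[f(X\cup Z)]\ge(1-p)f(X)$.*

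**Theorem 3.** *For every $\eta\in(0,1/5]$, there is a free-order algorithm for nonnegative submodular objectives on $k$-systems with competitive ratio at least*

$$\frac{(1-2\eta)(1-4\eta)}{(1+\eta)\big(4k+O_\eta(\sqrt k)\big)}.$$

*In particular, ratio $\Omega(1/k)$ is attainable for all $k\ge1$, and ratio $(1/4-o(1))/k$ is attainable as $k\to\infty$.*

*Proof.* Set $\alpha=1+\eta$, $m=\lceil1/\eta\rceil$, $L=\lceil C\sqrt k\rceil$, $h=\lfloor\eta L\rfloor$ and $q=1/(\eta M)$. Choose $C=C(\eta)$ so large that, for all $k\ge1$,

$$k\alpha^{-h}(m+k+M)\le\eta\qquad\text{and}\qquad4q^2(k+M)\le\eta.\tag{4}$$

This is possible because $k\le L^2/C^2$, $L\ge C$, and $\alpha^{-h}$ decays exponentially in $L$.

**The algorithm.** Call and reject a sample $Y=E(\eta)$. Build $U$ by going through the steps. An element $e$ becomes *relevant* at the first step $t=(c,e)$, if any, at which

$$e\notin\operatorname{span}(U_{<t})\quad\text{and}\quad f(e\mid U_{<t})\ge\alpha^{-c}.$$

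It is added to $U$ at that step if $e\in Y$. Computing $U$ requires only the elements of $Y$.

Define a schedule on $E'=E\setminus Y$ with reference set $U$. Relevant elements are rigid and are due when they become relevant. All other elements are flexible, and the test of $e$ at $t=(c,e)$ is

$$f(e\mid U_{<t}\cup N_{<t})\ge\alpha^{-c}.$$

Run Algorithm 1 internally, and split its output $A$ into the rigid part $A_r$ and the flexible part $A_f$. A fair coin, tossed in advance, decides which part is actually accepted.

**Setup of the analysis.** Let $T=T^*$, and let $S$ and $N$ come from its scan. By Theorem 1, each element independently lies in $Y$ with probability $\eta$, in $T$ with probability $\varepsilon=(1-\eta)/M$, and otherwise in neither.

Extend the definitions of due step and eligibility to elements of $Y$ by the same rules. Put $v(e)=0$ if $e$ is never due. We can generate $U$ and $S$ together, exposing the membership of each element only at its due step. Thus, if $a_e$ is determined just before this exposure and is zero for elements that are never due, then

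$$\mathbb E[a_e\mathbf 1_{e\in Y}]=\eta\,\mathbb E[a_e],\qquad\mathbb E[a_e\mathbf 1_{e\in T}]=\varepsilon\,\mathbb E[a_e].\tag{5}$$

Write $V=\mathbb E[v(S)]$ and $u=\mathbb E[v(U)]$. By (5), all eligible elements together have expected value $V/\varepsilon\le2MV$. Those in $Y$ have expected value $\eta V/\varepsilon\le MV$. Applying Lemma 1 to the ineligible elements of $U$ and of $\mathrm{OPT}$ gives

$$u\le(k+M)V,\qquad\mathbb E[v(\mathrm{OPT})]\le(k+2M)V.\tag{6}$$

Applying Theorem 1 conditionally on $Y$, and using (4) and (6), we get

$$\mathbb E[v(A)]\ge(1-3\eta)V.\tag{7}$$

**Claim 5.** $(1-2\eta)f(\mathrm{OPT})\le\alpha(2k+3M+1)\big(f(\emptyset)+V\big)$.

*Proof.* Let $W=U\cup N$. At any step $t=(c,e)$ strictly before $e$ is due, we have $f(e\mid W_{<t})<\alpha^{-c}$. If $U_{<t}$ does not span $e$, this follows from submodularity, since $e$ does not become relevant at $t$. Otherwise $e$ is never relevant, and its test failed at $t$.

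Apply this one level before the due step, or at all levels if $e$ is never due. It follows that each $e\in W$ has marginal value at most $\alpha v(e)$ over the earlier elements of $W$. It also follows that $f(e\mid W)\le\alpha v(e)$ for each $e\notin W$. Therefore

$$f(W\cup\mathrm{OPT})\le f(\emptyset)+\alpha\big(v(U)+v(N)+v(\mathrm{OPT})\big).$$

Every element lies in $W$ with probability at most $\eta+\varepsilon\le2\eta$. Take expectations and use Lemma 3 and (6). ∎

**Claim 6.** $\mathbb E[f(A_r)+f(A_f)]\ge(1-4\eta)\big(f(\emptyset)+V\big)$.

*Proof.* Since $A_f\subseteq N$, the tests and submodularity give $f(A_f)\ge f(\emptyset)+v(A_f)$.

Let $R$ be the set of relevant elements in $T$, attached to their due steps. For a relevant element $e$ due at $t$, we have $v(e)\le f(e\mid U_{<t})\le\alpha v(e)$. Define

$$d_e=f(e\mid U_{<t})-f(e\mid U_{<t}\cup R_{<t})\ge0.$$

Since $A_r\subseteq R$, submodularity gives $f(A_r)\ge f(\emptyset)+v(A_r)-\sum_{e\in R}d_e$.

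Expand $f(U)$ and $f(U\cup R)$ as sums of marginal values in step order. Subtracting the two expansions yields

$$\sum_{e\in U}d_e\le f(U)-f(U\cup R)+\alpha v(R).$$

Given $Y$, each element lies in $R$ with probability at most $1/M\le q$. Lemma 3 therefore implies

$$\mathbb E[f(U)-f(U\cup R)]\le q\,\mathbb E[f(U)]\le q\big(f(\emptyset)+\alpha u\big).$$

By (5), we also have $\mathbb E[v(R)]=(\varepsilon/\eta)u\le qu$. Using (5) once more, and then (6) and (4),

$$\mathbb E\Big[\sum_{e\in R}d_e\Big]=\frac\varepsilon\eta\,\mathbb E\Big[\sum_{e\in U}d_e\Big]\le q^2\big(f(\emptyset)+2\alpha u\big)\le\eta\big(f(\emptyset)+V\big).$$

Add the bounds for $A_r$ and $A_f$, and apply (7). ∎

The algorithm earns half of the expectation in Claim 6. Since $M=O_\eta(\sqrt k)$, Claims 5 and 6 prove the theorem. ∎

## 6 Optimality of the Ratio

Recall from [BLSV25] that a system is *$k$-growth* if the following holds for every set $X$ and independent set $I$. There is a partition $(Q,Z)$ of $I\setminus X$ with $|Z|\le k|X\setminus I|$ such that $B\cup Q$ is independent for every basis $B$ of $X$. It is shown there that every such system is $k$-extendible, and hence a $k$-system.

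**Theorem 4.** *For every integer $k\ge1$ and every $\delta>0$, there is a $k$-growth system on which no free-order algorithm is $(1/k+\delta)$-competitive. This holds with unlimited computation, and even for independent weights drawn from a known common distribution.*

*Proof.* Fix an integer $d\ge2$, and let $r=kd$. The ground set is a disjoint union of *groups* of size $r$. For a group $H$, put

$$\operatorname{cost}_H(S)=|S\cap H|+k|S\setminus H|.$$

Declare $S$ independent if $\operatorname{cost}_H(S)\le r$ for some group $H$, called a *witness*.

We first check the growth property. Let $I$ be independent with witness $H$, and let $X$ be arbitrary. If $|I\setminus X|\le k|X\setminus I|$, take $Q=\emptyset$. Otherwise, let $Z$ be any $k|X\setminus I|$ elements of $I\setminus X$, and let $Q$ be the rest. Every element costs between $1$ and $k$, so

$$\operatorname{cost}_H(X\cup Q)=\operatorname{cost}_H(I)-\operatorname{cost}_H(Z)+\operatorname{cost}_H(X\setminus I)\le r.$$

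Thus $X\cup Q$ is itself independent.

Give each element weight $1$ independently with probability $\pi=1/(r(d+1))$, and weight $0$ otherwise. With sufficiently many groups, some group has only unit weights with probability at least $1-1/d$. Every group is independent, so $\mathbb E[w(\mathrm{OPT})]\ge k(d-1)$.

Let $A$ be the set of unit-weight elements accepted by an algorithm. At most $d$ of them lie outside its witness, so $A$ meets at most $d+1$ groups. Whenever the algorithm first adds an element of some group to $A$, mark all uncalled unit-weight elements of that group. Conditionally on the history, this marks at most $r\pi$ elements in expectation. The expected total number of marked elements is therefore at most $(d+1)r\pi=1$.

All but at most one element of $A$ in its witness are marked. Hence $\mathbb E|A|\le d+2$, and the competitive ratio is at most $(d+2)/(k(d-1))$. This tends to $1/k$ as $d\to\infty$. ∎

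Adding sufficiently small fixed perturbations gives the same conclusion for positive, distinct weights.

## 7 Conclusion and Further Questions

For $k$-growth systems, $k$-extendible systems and general $k$-systems, the optimal free-order ratio is $(1-o(1))/k$. As $k$ grows, unknown weights and irrevocable decisions thus cost only a lower-order term relative to the guarantee of offline greedy. We close with four questions.

1. What is the correct second-order term in Theorem 2? Is ratio $1/(k+O(1))$ attainable?
2. Can the constant $1/4$ in Theorem 3 be raised to $1$, at least for monotone functions?
3. Our blocks are defined by numerical weights. Can an algorithm that only compares weights achieve $(1-o(1))/k$?
4. In the agent-arrival model of [BLSV25], all edges of an agent are revealed together. Which item-side constraints allow ratio $\Omega(1/k)$ when the agent side is an arbitrary $k$-system?
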